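\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medskip}
\def\proof{\noindent {\it{Proof.} \hskip 2pt}}
\newcommand{\proofof}[1]{\noindent{\it Proof of #1.}\hskip 5pt}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large \bf Higher Order Tur\'an Inequalities and Infinite Log-Concavity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent \emph{Abstract.} We show that the real-rootedness of Jensen polynomials implies iterated log-concavity, and we determine the degrees that are needed. For all large $r$, a sequence whose Jensen polynomials of degree $2r$ are real-rooted is $r$-log-concave, whereas degree $2r-1$ does not suffice. For sequences of length $n+1$, the least degree that forces infinite log-concavity is $2\log_2 n+O(1)$. Br\"and\'en's criterion for infinite log-concavity amounts to assuming all degrees. We also prove that there is an absolute constant $s$ such that a positive sequence $\{a_k\}_{k=0}^n$ is infinitely log-concave whenever $\sum a_kx^k/(k+s)!$ is real-rooted.

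\medskip
\noindent \emph{AMS Classification 2020:} Primary 26C10; Secondary 05A20, 30C15.

\section{Introduction}

The aim of this paper is to derive higher-fold log-concavity from the higher order Tur\'an inequalities, and to find how many of these inequalities are required. This yields a sharp finite-order form of Br\"and\'en's criterion for infinite log-concavity. It also shows that the factorial normalization which he proposed for the Boros-Moll polynomials, taken with one fixed shift, controls all orders of log-concavity at once.

We first fix the terminology. By a sequence we mean a family $a=\{a_k\}_{k\in\mathbb Z}$ of nonnegative numbers whose support $\{k: a_k>0\}$ is a nonempty interval. Finite and one-sided sequences are extended by zeros. Let
$$(\LL a)_k=a_k^2-a_{k-1}a_{k+1}.$$
The sequence $a$ is $r$-log-concave if $\LL^t a$ is nonnegative for $1\le t\le r$, and it is infinitely log-concave if this holds for every $r$. The Jensen polynomial of degree $d$ and shift $j$ is
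$$J^{d,j}(x)=\sum_{i=0}^d\binom di a_{j+i}x^i .$$
We say that $a$ satisfies the Tur\'an inequalities of order $d$, or that $a$ has \emph{Tur\'an order} $d$, if $J^{d,j}(x)$ is real-rooted for every $j\in\mathbb Z$. Constants, including zero, count as real-rooted. Each order implies the lower ones, and order two is log-concavity.

Boros and Moll \cite{BM} conjectured that the coefficients $d_k(n)$ of the polynomials $P_n(x)$ attached to their quartic integral are infinitely log-concave. The main general result in the subject is the following theorem, which had been conjectured by Fisk, by McNamara and Sagan \cite{MS}, and by Stanley.

\begin{theo}[Br\"and\'en \cite{Bran}]\label{thm-bran}
If $\sum_{k=0}^n a_kx^k$ is real-rooted and has nonnegative coefficients, then so is $\sum_{k=0}^n(\LL a)_kx^k$, and its coefficients are again nonnegative. In particular, $a$ is infinitely log-concave.
\end{theo}

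This theorem does not apply to $P_n(x)$, which has nonreal zeros. However, Craven and Csordas \cite{CC} had shown that $a$ is $3$-log-concave as soon as $\sum a_kx^k/(k+2)!$ is real-rooted. Br\"and\'en conjectured that $\sum d_k(n)x^k/(k+2)!$ is real-rooted, and Chen, Dou and Yang \cite{CDY} proved it. The conjecture of Boros and Moll was recently settled by Xie and Zhang \cite{XZ}, who showed that one application of $\LL$ to $P_n(x)$ gives a real-rooted polynomial. Liu and Mao \cite{LM} and Xie, Zhang and Zhang \cite{XZZ} have treated several further sequences by holomorphic interpolation and computer verification.

The higher order Tur\'an inequalities have been studied in parallel; see Dimitrov \cite{Dim}, Chen, Jia and Wang \cite{CJW}, and Griffin, Ono, Rolen and Zagier \cite{GORZ}. A finite sequence has every Tur\'an order if and only if its generating polynomial is real-rooted. One direction is Mal\'o's theorem on Hadamard products, and the other follows by letting $R\to\infty$ in $x^{-R}J^{2R,-R}(x)/\binom{2R}{R}$. Thus Theorem \ref{thm-bran} says that, for finite sequences, the whole of one hierarchy implies the whole of the other. We compare the two hierarchies level by level.

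\begin{theo}\label{thm-A}
There is an absolute constant $r_0$ such that, for $r\ge r_0$, every sequence of Tur\'an order $2r$ is $r$-log-concave. For every $r\geq 1$, there is a finite sequence of Tur\'an order $2r-1$ that is not $r$-log-concave.
\end{theo}

For a sequence of given length, a logarithmic order already gives the infinite log-concavity in Theorem \ref{thm-bran}.

\begin{theo}\label{thm-B}
Let $D(n)$ be the least $d$ such that every positive sequence $\{a_k\}_{k=0}^n$ of Tur\'an order $d$ is infinitely log-concave. Then
$$D(n)=2\log_2 n+O(1).$$
\end{theo}

Let $\mathcal{LP}^+$ be the class of nonzero locally uniform limits of real-rooted polynomials with nonnegative coefficients. Craven and Csordas \cite{CC} asked whether the numbers $\varphi^{(k)}(0)$ satisfy all iterated Tur\'an inequalities when $\varphi\in\mathcal{LP}^+$; see also \cite[Section 8]{Bran}. Their result quoted above gives the third inequality when $\varphi$ has a double zero at the origin. We obtain all of them from a zero of fixed order.

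\begin{theo}\label{thm-C}
There is an absolute constant $s\in\mathbb N$ with the following properties.
\begin{itemize}
\item[(i)] If $\sum_{k\ge0}a_kx^k/(k+s)!$ belongs to $\mathcal{LP}^+$, then $\{a_k\}_{k\ge0}$ is infinitely log-concave.
\item[(ii)] If $a_0,\dots,a_n>0$ and $\displaystyle\sum_{k=0}^n\frac{a_k\,x^k}{(k+s)!\,(n-k+s)!}$ is real-rooted, then $\{a_k\}_{k=0}^n$ is infinitely log-concave.
\end{itemize}
\end{theo}

Some restriction on $r$ is necessary in Theorem \ref{thm-A}: the sequence $3,4,3$ has Tur\'an order four, and $\LL$ sends it to $9,7,9$. The shifts that overlap the ends of the support cannot be ignored either. For $\{k+2\}_{k\ge0}$, all $J^{d,j}(x)$ with $j\ge0$ are real-rooted, but the first iterate is $4,1,1,\dots$. We do not compute $r_0$, $s$, or the constant in the upper bound for $D(n)$. In particular, Theorem \ref{thm-C} does not derive the conjecture of Boros and Moll from the shift two treated in \cite{CDY}.

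The proofs treat each index $k$ according to the size of $1-a_{k-1}a_{k+1}/a_k^2$. If this quantity is not small, we compare $a$ with a real-rooted polynomial and use Theorem \ref{thm-bran} together with a doubling inequality (Section 3). If it is small, we show that the Tur\'an inequalities force $a$ to be close to a Gaussian in a complex neighborhood of $k$ (Section 4). The two cases are combined in Section 5, where the extremal examples are also constructed.

\section{Preliminaries}

For $k$ in the support of $a$, we call
$$u_k=u_k(a)=1-\frac{a_{k-1}a_{k+1}}{a_k^2}$$
the \emph{curvature} of $a$ at $k$, so that $(\LL a)_k=u_ka_k^2$. The same notation is used for the iterates of $a$. The window $[j,j+d]$ is called \emph{hyperbolic} if $J^{d,j}(x)$ is real-rooted.

We shall freely translate and reflect the index, and rescale $a_k$ to $\alpha\beta^ka_k$ with $\alpha,\beta>0$. These operations preserve hyperbolicity, as well as the signs and curvatures of all iterates. Since the derivative of $J^{d,j}$ is $dJ^{d-1,j+1}$, Rolle's theorem and reflection show that every subwindow of a hyperbolic window is hyperbolic.

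Write $\Delta a_j=a_{j+1}-a_j$. If $[j,j+d]$ is hyperbolic, then
\begin{equation}\label{eq-diff}
\sum_{m=0}^d\binom dm\Delta^ma_j\,x^m=(1-x)^dJ^{d,j}\Big(\frac{x}{1-x}\Big)
\end{equation}
is real-rooted. To estimate its coefficients we recall an inequality of Tao for elementary symmetric means of real numbers of arbitrary sign. The case $p=1$ goes back to Gopalan and Yehudayoff \cite{GY}.

\begin{theo}[\cite{Tao}]\label{thm-tao}
There is an absolute constant $C_0\ge1$ with the following property. If $\sum_{m=0}^d\binom dmE_mx^m$ is real-rooted and $E_0=1$, then for $1\le p<m\le d$,
$$|E_m|^{1/m}\le C_0\sqrt{m/p}\;\max\big(|E_p|^{1/p},\,|E_{p+1}|^{1/(p+1)}\big).$$
\end{theo}

We also use Newton's interpolation formula in both directions. For any real numbers $y_i$ and any $j,q\ge1$, repeated summation gives
\begin{align}
\Big|y_j-\sum_{m<q}\binom jm\Delta^my_0\Big|&\le\binom jq\max_{0\le i\le j-q}|\Delta^qy_i|,\label{eq-fwd}\\
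\Big|y_0-\sum_{m<q}(-1)^m\binom{j+m-1}m\Delta^my_j\Big|&\le\binom{j+q-1}q\max_{0\le i<j}|\Delta^qy_i|,\label{eq-bwd}
\end{align}
where an empty maximum is zero.

An index $k$ in the support is said to be \emph{settled at time} $T$ if $(\LL^ta)_k>0$ for $0\le t\le T$ and $u_k(\LL^Ta)\ge3/4$. It is \emph{settled} if this happens for some $T$. The next lemma localizes an observation from \cite{CC,MS}. Local versions appear in \cite{LM,XZZ}.

\begin{lem}\label{lem-settle}
Suppose that each $k$ in the support of $a$ is either settled or satisfies $(\LL^ta)_k>0$ for all $t\le r$. Then $a$ is $r$-log-concave.
\end{lem}

\proof All iterates vanish outside the support. Assume that $\LL^ia$ is positive on the support for all $i\le t$, where $t<r$. We show that $(\LL^{t+1}a)_k>0$. Only an index $k$ settled at a time $T\le t$ needs attention. Let $b=\LL^ia$ and $c=\LL b$ with $i<t$. If $u_k(b)\ge3/4$, then $c_k\ge3b_{k-1}b_{k+1}$. Since $0\le c_{k\pm1}\le b_{k\pm1}^2$, we get $u_k(c)\ge8/9$. Hence $u_k(\LL^ta)\ge3/4$, and so $(\LL^{t+1}a)_k>0$. \qed

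\section{Indices of Large Curvature}

We need to know how quickly an index of a real-rooted polynomial becomes settled. The following inequality gives a bound independent of the degree. It becomes an equality for the limiting sequence $\{1/k!\}$.

\begin{theo}\label{thm-double}
Let $b$ be the coefficient sequence of a real-rooted polynomial with nonnegative coefficients. For $k$ in the support, both $u_k(b)$ and $u_k(\LL b)$ are positive, and
\begin{equation}\label{eq-double}
\frac1{u_k(\LL b)}-1\le\frac12\Big(\frac1{u_k(b)}-1\Big).
\end{equation}
\end{theo}

\proof We may take the support to be $[0,n]$. Newton's inequalities give $u_k>0$. Put $V_k=1/u_k$, so that $V_k\ge1$ and $V_0=V_n=1$. We claim that
\begin{equation}\label{eq-cross}
(V_{k-1}+V_k-1)(V_k+V_{k+1}-1)\ge4V_k(V_k-1),\qquad 0<k<n.
\end{equation}
Observe first that these inequalities imply
\begin{equation}\label{eq-lip}
|V_{k+1}-V_k|\le1,\qquad 0\le k<n,
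\end{equation}
which is equivalent to the cubic inequalities of Hillion and Johnson \cite{HJ}. Indeed, suppose that $V_{k+1}<V_k-1$. Then $V_k>2$, so $k\ge1$. The second factor in \eqref{eq-cross} is less than $2(V_k-1)$, so the first exceeds $2V_k$, that is, $V_k<V_{k-1}-1$. Hence there is no smallest such $k$. Reflection gives the other half of \eqref{eq-lip}.

We prove \eqref{eq-cross} by induction on $n$, the cases $n\le1$ being empty. Assume it for $b$, let $c_j=pb_j+qb_{j-1}$ with $p,q>0$, and fix $1\le k\le n$. After rescaling, $b_{k-1}=b_k=1$ and $p+q=1$. Set
$$\mu=\frac{1+V_{k-1}-V_k}{V_{k-1}+V_k-1},\qquad \nu=\frac{1+V_k-V_{k-1}}{V_{k-1}+V_k-1},\qquad \gamma=q\nu-p\mu .$$
By \eqref{eq-lip} we have $\mu,\nu\in[0,1]$ and $-\mu<\gamma<\nu$. Moreover, $V_{k-1}=(1+\mu)/(\mu+\nu)$ and $V_k=(1+\nu)/(\mu+\nu)$. If $k<n$, then \eqref{eq-cross} reads $V_{k+1}\ge(1-\mu)(1+2\nu)/(\mu+\nu)$. Together with the reflected statement, this gives
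$$b_{k+1}=\frac{1-\mu}{1+\nu},\quad b_{k+2}\ge\frac{1-2\mu}{1+2\nu}\,b_{k+1},\quad b_{k-2}=\frac{1-\nu}{1+\mu},\quad b_{k-3}\ge\frac{1-2\nu}{1+2\mu}\,b_{k-2}.$$
The two inequalities hold trivially when $k=n$ and $k=1$, respectively. It follows that $c_k=1$ and
$$c_{k+1}=\frac{1+\gamma}{1+\nu},\quad c_{k+2}\ge\frac{(1-\mu)(1+2\gamma)}{(1+\nu)(1+2\nu)},\quad c_{k-1}=\frac{1-\gamma}{1+\mu},\quad c_{k-2}\ge\frac{(1-\nu)(1-2\gamma)}{(1+\mu)(1+2\mu)}.$$
Define
$$f(t)=(1+\gamma t)(1+\mu-\mu t),\qquad g(t)=(1+\nu t)(1-\gamma+\gamma t),\qquad \kappa_t=\frac{f(t+1)g(t)}{f(t)g(t+1)}.$$
For $t=-1,0,1$, the numbers $f(t)$ and $g(t+1)$ are positive. The above relations say that $1-u_k(c)=\kappa_0$ and $1>1-u_{k\pm1}(c)\ge\kappa_{\pm1}$. The left-hand side of \eqref{eq-cross} increases with $V_{k\pm1}>0$. So it suffices to verify \eqref{eq-cross} with $V_{k+t}$ replaced by $1/(1-\kappa_t)$, that is,
\begin{equation}\label{eq-kappa}
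(1-\kappa_{-1}\kappa_0)(1-\kappa_0\kappa_1)-4\kappa_0(1-\kappa_{-1})(1-\kappa_1)\ge0.
\end{equation}
Write $f(x)g(y)-f(y)g(x)=(y-x)B(x,y)$, where $B(x,y)=B_0+B_1(x+y)+B_2xy$. Multiplied by $f(-1)f(0)g(1)g(2)$, the left-hand side of \eqref{eq-kappa} becomes
$$4B(-1,1)B(0,2)-4B(-1,0)B(1,2)=12(B_1^2-B_0B_2).$$
Now $B_1^2-B_0B_2$ is the resultant of the quadratics $f$ and $g$. From their linear factors we find
$$B_1^2-B_0B_2=\gamma^2(\nu-\gamma)(\mu+\gamma)(\mu+\nu+\mu\nu)\ge0.$$
This proves \eqref{eq-cross}.

At the two ends, both sides of \eqref{eq-double} vanish. For $0<k<n$, put $V=V_k>1$ and $e_\pm=V_{k\pm1}-V$. Then \eqref{eq-cross} and \eqref{eq-lip} give
$$(2V-1)(e_-+e_+)+e_-e_++1\ge0,\qquad e_-e_++1\ge0.$$
A convex combination yields $V(e_-+e_+)+e_-e_++1\ge0$, or $V_{k-1}V_{k+1}\ge V^2-1$. Therefore
$$1-u_k(\LL b)=\frac{(V-1)^2}{V_{k-1}V_{k+1}}\le\frac{V-1}{V+1},$$
which is equivalent to \eqref{eq-double}. \qed

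Since the bound is uniform, it survives a small perturbation.

\begin{coro}\label{cor-large}
For every $0<\varepsilon<1$ there is an integer $R$ such that, in any sequence of Tur\'an order $2R$, every index $k$ with $u_k\ge\varepsilon$ is settled.
\end{coro}

\proof Normalize so that $k=0$, $a_0=1$ and $a_{\pm1}\le1$. By log-concavity, all $a_j$ lie in $[0,1]$. The numbers $b_j=a_j\binom{2R}{R+j}/\binom{2R}R$ are, up to translation, the coefficients of a real-rooted polynomial, and $u_0(b)\ge\varepsilon$. Let $T=\lceil\log_2(4/\varepsilon)\rceil$. By Theorems \ref{thm-bran} and \ref{thm-double}, we have $u_0(\LL^tb)\ge\varepsilon$ and $(\LL^tb)_0\ge\varepsilon^{2^t}$ for all $t$, and
$$u_0(\LL^Tb)=(\LL^{T+1}b)_0/(\LL^Tb)_0^2\ge4/5.$$
For $t\le T+1$, the number $(\LL^ta)_0$ is a fixed polynomial in the $a_j$ with $|j|\le T+1$. For these $j$, we have $a_j-b_j\to0$ as $R\to\infty$, uniformly in $a$. Hence the index $0$ is settled at time $T$ once $R$ is large. \qed

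\section{Indices of Small Curvature}

We call $a$ \emph{normalized} if $a_0=a_1=1$, and we then write $h=\sqrt{u_1}$. Thus $\Delta a_0=0$ and $\Delta^2a_0=-h^2$. If $[0,d]$ is hyperbolic, then \eqref{eq-diff} and Theorem \ref{thm-tao} with $p=1$ give
\begin{equation}\label{eq-init}
|\Delta^ma_0|\le(C_0\sqrt m\,h)^m,\qquad 1\le m\le d.
\end{equation}
A direct computation shows that
\begin{equation}\label{eq-third}
\Delta^3a_0=h^2+h^4-u_2(1-h^2)^2\qquad\text{if } h<1.
\end{equation}
Consequently, in any sequence of Tur\'an order three,
\begin{equation}\label{eq-slow}
|u_{k\pm1}-u_k|\le C_1u_k^{3/2}\qquad\text{whenever } u_k\le1/2,
\end{equation}
with an absolute constant $C_1$. This has two consequences. First, if some $u_k$ vanishes, then the support is $\mathbb Z$ and $\LL a=0$. Second, if $0<u_k\to0$ and $T\sqrt{u_k}\to0$, then $a_j>0$ and $u_j\sim u_k$ uniformly for $|j-k|\le T$. Here and below, limits are taken along a family of sequences whose parameter is suppressed.

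The key step is to carry the bound \eqref{eq-init} over a distance of order $\sqrt d/h$. Put
$$A=5000\,C_0,\qquad \eta=\frac{1}{2eA^2}.$$

\begin{theo}\label{thm-cont}
Let $a$ have Tur\'an order $d\ge16$, and let $0<\lambda\le\eta$. Suppose that $a_0=1$ and $|\Delta^ma_0|\le\lambda^m$ for $m\le d$. Then, for $0\le j\le\eta d/\lambda$,
$$a_j>0\qquad\text{and}\qquad|\Delta^da_j|\le(A\lambda)^d.$$
\end{theo}

\proof Write $E_m(i)=\lambda^{-m}\Delta^ma_i$. The case $j=0$ is clear. Let $j\ge1$, and assume that $|E_d(i)|\le A^d$ for $0\le i<j$. For $m\le d/2$ and $0\le i\le j$, apply \eqref{eq-fwd} to $\Delta^ma$ with $q=d-m$. This gives
\begin{equation}\label{eq-up}
|E_m(i)|\le e^{\eta d}+A^d\frac{(\eta d)^{d-m}}{(d-m)!}\le e^{\eta d}+A^d(2e\eta)^{d/2}=e^{\eta d}+1\le2^d.
\end{equation}

Next we show that the differences of low order at $j$ cannot all be small. Let $p=\lfloor d/4\rfloor$, so that $p\ge d/5$. Since $\lambda(j+d)\le2\eta d$, it follows from \eqref{eq-bwd} and \eqref{eq-up} that
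$$1\le e^{2\eta d}\max_{m<p}|E_m(j)|+2^d\frac{(2\eta d)^p}{p!}.$$
The last term is at most $2^d(10e\eta)^{d/5}\le1/2$. Hence $|E_m(j)|\ge2^{-d}$ for some $m<p$. In particular, one of $a_j,\dots,a_{j+m}$ is nonzero. As the support is an interval containing $0$, we get $a_j>0$.

Fix this $m$ and set $\sigma_i=E_{m+i}(j)/E_m(j)$. Differentiating \eqref{eq-diff} $m$ times and rescaling $x$, we see that $\sum_i\binom{d-m}i\sigma_ix^i$ is real-rooted. Since $m+p+1\le d/2$, the bound \eqref{eq-up} gives $|\sigma_p|,|\sigma_{p+1}|\le4^d\le4^{5p}$. By Theorem \ref{thm-tao},
$$|E_d(j)|\le2^d|\sigma_{d-m}|\le2^d\big(C_0\sqrt5\cdot4^5\big)^d\le A^d.$$
This closes the induction. \qed

Our first application is a lower bound for the curvature.

\begin{coro}\label{cor-lower}
There is an absolute constant $c_0>0$ with the following property. Let $a$ have Tur\'an order $d\ge16$, and let $k$ be a point of the support at distance $N<\infty$ from its complement. Then
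$$u_k\ge c_0\min\big(1/d,\ d/N^2\big).$$
\end{coro}

\proof If $N=1$, then $u_k=1$. Otherwise we may assume that $k=1$, that $a$ is normalized, and that $a_{N+1}=0$. We have $h>0$ because the support is not $\mathbb Z$. Put $\lambda=C_0\sqrt d\,h$. By \eqref{eq-init} and Theorem \ref{thm-cont}, either $\lambda>\eta$ or $N+1>\eta d/\lambda$. In both cases the assertion holds with $c_0=\eta^2/(4C_0^2)$. \qed

In \cite{GORZ}, the real-rootedness of Jensen polynomials is deduced from Gaussian behavior of the sequence. Our second application goes in the opposite direction.

\begin{theo}\label{thm-gauss}
Consider normalized sequences whose Tur\'an orders tend to infinity and for which $0<h\to0$. Suppose that $[0,d]$ is hyperbolic, where $d\to\infty$ and $dh\to0$. Then the polynomials
\begin{equation}\label{eq-interp}
F(z)=\sum_{m=0}^d\binom{z/h}m\Delta^ma_0,
\end{equation}
which satisfy $F(jh)=a_j$ for $0\le j\le d$, converge to $e^{-z^2/2}$ locally uniformly in $\mathbb C$.
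\end{theo}

\proof By \eqref{eq-init}, every subsequence has a further subsequence along which $h^{-m}\Delta^ma_0$ tends to a limit $g_m$ for each $m$. For $m\geq1$, the $m$-th term of \eqref{eq-interp} is bounded by $((|z|+1)C_0\sqrt m)^m/m!$, which is summable. So $F$ converges locally uniformly to the entire function $\Phi(z)=\sum g_mz^m/m!$. It remains to identify $\Phi$.

By \eqref{eq-diff}, the polynomials $\sum_m\binom qmg_m(z/q)^m$ are real-rooted for every $q$, and they tend to $\Phi$. Hence $\Phi$ lies in the Laguerre-P\'olya class. Since $g_0=1$ and $g_1=0$, the product representation of this class \cite[Chapter VIII]{Levin} takes the form
$$\Phi(z)=e^{-\alpha z^2}\prod_i(1+y_iz)e^{-y_iz},\qquad \alpha\ge0,\quad y_i\in\mathbb R,\quad\sum y_i^2<\infty.$$

Choose $q\to\infty$ so slowly that $a$ has Tur\'an order $q$ and $qh\to0$. Fix $x>0$, and put $j=\lfloor x/h\rfloor$ and $\lambda=C_0\sqrt q\,h$. Eventually $\lambda\le\eta$ and $j\le\eta q/\lambda$. By Theorem \ref{thm-cont} and \eqref{eq-fwd},
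$$\Big|a_j-\sum_{m<q}\binom jm\Delta^ma_0\Big|\le\frac{(xAC_0\sqrt q)^q}{q!}\to0.$$
Thus $a_{\lfloor x/h\rfloor}\to\Phi(x)$ by dominated convergence. A normalized log-concave sequence is nonincreasing for $j\ge0$. So $\Phi$ is nonnegative and nonincreasing on $(0,\infty)$. A positive zero would force it to vanish on a half-line, which is impossible. Hence all $y_i\ge0$, and $g_3=2\sum y_i^3\ge0$.

By \eqref{eq-third} and \eqref{eq-slow}, we have $u_2\sim u_1$ and $g_3=\lim\,(u_1-u_2)/h^3$. The reflection $j\mapsto3-j$ interchanges $u_1$ and $u_2$. Applying the preceding argument to the reflected and renormalized sequences, we obtain $-g_3\ge0$. Therefore all $y_i$ vanish, and $g_2=-1$ gives $\alpha=1/2$. \qed

We now follow a nearly Gaussian sequence through the iteration. The method of estimating the curvature recurrence on shrinking disks is that of Liu and Mao \cite{LM} and Xie, Zhang and Zhang \cite{XZZ}. We include a proof of the form that we need.

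\begin{lem}\label{lem-iter}
Let $h\to0$ and $Th\to0$. Let $F$ be holomorphic near $|z|\le10$ and real on the real axis, and suppose that $F\to e^{-z^2/2}$ uniformly on this disk. Put $b_j=F(jh)$. Then eventually, and uniformly for $0\le t\le T$ and $|j|\le T$,
$$(\LL^tb)_j>0\qquad\text{and}\qquad u_j(\LL^tb)=1-\exp\big(-(1+o(1))\,2^th^2\big).$$
\end{lem}

\proof Let $\DD g(z)=h^{-2}(g(z+h)-2g(z)+g(z-h))$. This is a weighted average of $g''$ over $[z-h,z+h]$. For $|v-1|\le1/2$, put
$$\psi_t(v)=\log\frac{1-e^{-\omega v}}{1-e^{-\omega}},\qquad\omega=2^th^2.$$
Since $|\psi_t'(v)|\le\omega/(e^{\omega/2}-1)\le2$, we have $|\psi_t(v)|\le2|v-1|$. Define
$$v_0=-\DD\log F,\qquad v_{t+1}=v_t-2^{-t-1}\DD(\psi_t\circ v_t),$$
where $v_t$ is considered on the disk $|z|\le\rho_t$, with $\rho_0=9$ and $\rho_{t+1}=\rho_t-2^{-t/4}-h$. Eventually $\rho_T\ge2$.

Let $\varepsilon_t$ be the maximum of $|v_t-1|$ on its disk. Then $\varepsilon_0\to0$. As long as $\varepsilon_t\le1/2$, the function $v_{t+1}$ is well defined, and Cauchy's estimate gives
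$$\varepsilon_{t+1}\le\varepsilon_t+2^{-t-1}\cdot2\cdot2^{t/2}\cdot2\varepsilon_t=(1+2^{1-t/2})\varepsilon_t.$$
The product $\prod_t(1+2^{1-t/2})$ converges, so $\max_{t\le T}\varepsilon_t\to0$.

Finally, we claim that for $|jh|\le\rho_t$ the entries of $\LL^tb$ at $j-1,j,j+1$ are positive, and that
$$1-u_j(\LL^tb)=\exp(-2^th^2v_t(jh)).$$
This holds for $t=0$. It passes from $t$ to $t+1$ on taking logarithms and second differences in $(\LL^{t+1}b)_j=(\LL^tb)_j^2\,u_j(\LL^tb)$. \qed

\section{Proofs of the Main Theorems}

We begin with the sufficiency statements.

\medskip
\proofof{the first assertion of Theorem \ref{thm-A}} Suppose that there are sequences of Tur\'an order $2r$, with $r\to\infty$, that are not $r$-log-concave. By Lemma \ref{lem-settle}, each has an unsettled index $k$ in its support such that $(\LL^ta)_k\le0$ for some $t\le r$. We have $u_k>0$, since otherwise $\LL a=0$. By Corollary \ref{cor-large}, $u_k\to0$.

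Let $T=\min(r,\lfloor u_k^{-1/4}\rfloor)$. By \eqref{eq-slow}, we may translate and rescale so that $k=T$ and $a$ is normalized, and then $h^2\sim u_k$. The window $[0,2T]$ is hyperbolic. So Theorem \ref{thm-gauss} and Lemma \ref{lem-iter} apply to the polynomial $F$ that interpolates $a$ on this window. For $t\le T$, the number $(\LL^ta)_k$ depends only on $a_0,\dots,a_{2T}$, and hence it is positive. This forces $T<r$. But then $2^Th^2\to\infty$, and Lemma \ref{lem-iter} gives $u_k(\LL^{T-1}a)\to1$. Thus $k$ is eventually settled, a contradiction. \qed

To reach the constant $2$ in Theorem \ref{thm-B}, we have to continue the iteration beyond the window on which the interpolation is exact. This leads to the following criterion, in which the degree may depend on the index. Put $K=10^5C_0^2$.

\begin{theo}\label{thm-local}
There is an absolute constant $d_0$ with the following property. Let $a$ have Tur\'an order $d_0$. Suppose that for each $k$ in the support there is an integer $d\ge1$ such that
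\begin{equation}\label{eq-crit}
u_k\ge K\,d\,2^{-d}
\end{equation}
and every window $[j,j+d]$ containing $k$ is hyperbolic. Then $a$ is infinitely log-concave.
\end{theo}

\proof If no $d_0$ works, then by Lemma \ref{lem-settle} there are sequences satisfying the hypothesis, with Tur\'an orders tending to infinity, each of which has an unsettled index $k$. By Corollary \ref{cor-large}, $u_k\to0$. Passing to subwindows, we may take $d$ to be the least positive integer satisfying \eqref{eq-crit}. Then $d\to\infty$ and $u_k\le2Kd2^{-d}$.

By \eqref{eq-slow}, we may assume that $k=d$ and that $a$ is normalized, with $u_j\sim h^2$ uniformly for $0\le j\le2d$. Set $\ell=\log_2h^{-2}$. Eventually
\begin{equation}\label{eq-ell}
\log_2(Kd/2)\le d-\ell\le\log_2(4Kd).
\end{equation}
Let $F$ be the polynomial \eqref{eq-interp} for the window $[0,d-1]$, and put $b_j=F(jh)$. By Theorem \ref{thm-gauss}, Lemma \ref{lem-iter} applies with $T=2d$.

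We first compare $a$ with $b$. For $0\le j\le d$, we have $a_j\le1$ and
$$\frac{\Delta a_j}{a_j}=\prod_{i=1}^j(1-u_i)-1=o(h),\qquad \frac{\Delta^2a_j}{a_j}=\Big(\frac{\Delta a_j}{a_j}\Big)^2-u_{j+1}\Big(\frac{a_{j+1}}{a_j}\Big)^2\sim-h^2.$$
Since $[j,j+d]$ is hyperbolic, Theorem \ref{thm-tao} yields $|\Delta^da_j|\le(2C_0\sqrt d\,h)^d$. By \eqref{eq-fwd},
$$|a_j-b_j|\le(8C_0\sqrt d\,h)^d,\qquad0\le j\le2d.$$

For $0\le t\le d$, define
$$\delta_t=\max_{|j-k|\le d-t}\Big|\frac{(\LL^ta)_j}{(\LL^tb)_j}-1\Big|.$$
As $b_j\to1$ uniformly on $[0,2d]$, we have $\delta_0\le2(8C_0\sqrt d\,h)^d$. Suppose that $t<d$ and $\delta_t\le1$. For $|j-k|<d-t$, each of the two products defining $(\LL^{t+1}a)_j$ differs from its counterpart for $b$ by at most $3\delta_t(\LL^tb)_j^2$. Lemma \ref{lem-iter} gives $u_j(\LL^tb)\ge\frac12\min(1,2^{t-\ell})$, and therefore
$$\delta_{t+1}\le12\max(1,2^{\ell-t})\,\delta_t.$$
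These factors exceed one, and their product over $0\le t<d$ is at most $12^d\,2^{\ell^2/2+\ell}\le24^d\,2^{\ell^2/2}$. The product of this number and our bound for $\delta_0$ is
$$2\,(192\,C_0\sqrt d)^d\,2^{-\ell(d-\ell)/2}\le2\,(192\,C_0)^d\,(K/2)^{-\ell/2}\,d^{(d-\ell)/2},$$
where we have used \eqref{eq-ell}. This tends to zero, since $d-\ell=O(\log d)$ and $K/2>(192\,C_0)^2$. By induction on $t$, we conclude that $\max_{t\le d}\delta_t\to0$.

Hence $(\LL^ta)_k>0$ for $t\le d$. Moreover, $u_k(\LL^{d-1}a)\sim u_k(\LL^{d-1}b)\to1$, because $2^dh^2\to\infty$. So $k$ is eventually settled, a contradiction. \qed

\proofof{the upper bound in Theorem \ref{thm-B}} Let $\{a_k\}_{k=0}^n$ have Tur\'an order $d=\lceil2\log_2n\rceil+C$, where $C\ge\max(16,d_0)$ is an integer. Corollary \ref{cor-lower} gives $u_k\ge c_0\min(1/d,\,d/n^2)$. If $C$ is a sufficiently large absolute constant, then both $c_0/d$ and $c_0d/n^2$ are at least $Kd2^{-d}$. So Theorem \ref{thm-local} applies. \qed

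\proofof{Theorem \ref{thm-C}} In case (i), the support is an interval, and $\sum_ka_kx^{k+s}/(k+s)!$ belongs to $\mathcal{LP}^+$. The Jensen polynomials of such a function and of its derivatives are real-rooted \cite[Chapter VIII]{Levin}, so every window in $[-s,\infty)$ is hyperbolic. In case (ii), the hypothesis says that $[-s,n+s]$ is hyperbolic. In both cases, every window all of whose points lie within distance $s$ of the support is hyperbolic. In particular, $a$ has Tur\'an order $s$.

Take $s\ge\max(16,d_0)$. Let $k$ be at distance $N\geq1$ from the complement of the support, and put $d=N+s-1$. Then every window $[j,j+d]$ containing $k$ is hyperbolic. Corollary \ref{cor-lower}, used with order $16$, gives $u_k\ge c_0/(16N^2)\ge c_0/(16d^2)$. Since $d\ge s$, this implies \eqref{eq-crit} when $s$ is a sufficiently large absolute constant. Theorem \ref{thm-local} now gives the result. \qed

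It remains to construct the extremal examples. We shall use a Gaussian factor to separate the zeros of the Jensen polynomials, which leaves room to perturb one term of the sequence. The separation comes from the familiar repulsion of zeros under the backward heat flow; compare \cite{CSV}.

\begin{lem}\label{lem-room}
Let $\sum_{i=0}^dp_ix^i$ be real-rooted with positive coefficients, let $0<\tau\le1/d$, and let $\varepsilon_0,\dots,\varepsilon_d$ be real numbers with $|\varepsilon_i|\le(\sqrt{d\tau}/50)^d$. Then $\sum_{i=0}^d(1+\varepsilon_i)p_ie^{-\tau i^2/2}x^i$ is real-rooted.
\end{lem}

\proof We may assume that $d\ge2$ and, by continuity, that the given polynomial has simple zeros. Let $f_\sigma(x)=\sum p_ie^{-\sigma i^2/2}x^i$. As long as its zeros are real and simple, write them as $-e^{y_i}$ with $y_1<\dots<y_d$. From $\partial_\sigma f_\sigma=-\frac12(x\partial_x)^2f_\sigma$ we get
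$$\frac{{\rm d}y_i}{{\rm d}\sigma}=\frac d2+\sum_{j\ne i}\chi(y_i-y_j),\qquad\chi(y)=\frac12\coth\frac y2.$$
Let $\delta=y_{i+1}-y_i$ be a smallest gap. For $y>0$, the function $\chi(y)-\chi(y+\delta)$ is decreasing, and $\chi(y)\ge1/y$. Since $|y_j-y_m|\ge|j-m|\delta$, the derivative of this gap is at least
$$2\chi(\delta)-\Big(\sum_{m=1}^{i-1}+\sum_{m=1}^{d-i-1}\Big)\big(\chi(m\delta)-\chi((m+1)\delta)\big)=\chi(i\delta)+\chi((d-i)\delta)\ge\frac1{d\delta}.$$
Hence the zeros stay real and simple, and at $\sigma=\tau$ all gaps are at least $\delta_*=\sqrt{\tau/d}\le1/d$.

Let $y$ be one of the $d+1$ points $y_1-\delta_*/2$, $(y_i+y_{i+1})/2$, $y_d+\delta_*/2$, and suppose that $q$ of the $y_i$ lie to its left. The $m$-th nearest $y_i$ on either side is at distance at least $m\delta_*/2$ from $y$, and $\tanh(m\delta_*/4)\ge m\delta_*/8$. Thus
$$\frac{|f_\tau(-e^y)|}{f_\tau(e^y)}=\prod_i\Big|\tanh\frac{y-y_i}2\Big|\ge q!\,(d-q)!\Big(\frac{\delta_*}8\Big)^d\ge\Big(\frac{d\delta_*}{16e}\Big)^d>\Big(\frac{\sqrt{d\tau}}{50}\Big)^d.$$
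So the perturbed polynomial has the same sign as $f_\tau$ at each of the $d+1$ points $-e^y$. These signs alternate, which gives $d$ real zeros. \qed

\proofof{the remaining assertions of Theorems \ref{thm-A} and \ref{thm-B}} Let $n\to\infty$, and choose $d$ and $\tau$ in one of two ways:
\begin{itemize}
\item[(a)] $d=2r-1$ with $r$ fixed, and $\tau=1/n$;
\item[(b)] $d=\lfloor2\log_2n\rfloor-21$, and $\tau=d/n^2$.
\end{itemize}
In both cases $d/n^2\le\tau\le1/d$ for large $n$, and $n^2\tau\to\infty$. Define
$$c_k=\prod_{i=1}^d(k+i)(n-k+i),\qquad b_k=c_ke^{-\tau k^2/2}\qquad(0\le k\le n),$$
and extend both by zeros. The product formula for $c_k$ remains valid for $-d\le k\le n+d$.

For $j\ge-d$, the operator $f\mapsto x^{-j}(x^{j+d}f)^{(d)}$ preserves real-rootedness and multiplies the coefficient of $x^i$ by $(j+i+1)\cdots(j+i+d)$. Given $-d\le j\le n$, apply it to $(1+x)^d$, reverse the coefficients, and apply it again with $n-j-d$ in place of $j$. The result is the reversal of the Jensen polynomial $J^{d,j}$ of $c$. Hence $c$ has Tur\'an order $d$. So does $b$, by Lemma \ref{lem-room} with all $\varepsilon_i=0$, applied to the nonzero part of each window.

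Put $m=\lfloor n/2\rfloor$. Let $a$ agree with $b$ except that $a_m=(1+\varepsilon)b_m$, where $|\varepsilon|=(\sqrt{d\tau}/50)^d$. For large $n$, the windows $[j,j+d]$ containing $m$ lie in $[0,n]$. By Lemma \ref{lem-room}, $a$ has Tur\'an order $d$ for either sign of $\varepsilon$.

We now compute the effect of this perturbation. Write $b_k=e^{-\phi(k)}$, where
$$\phi(z)=\frac{\tau z^2}2-\sum_{i=1}^d\big(\log(z+i)+\log(n-z+i)\big).$$
Set $h^2=\phi''(m)$ and $\ell=\log_2h^{-2}$. Then $\tau\le h^2\le9\tau$ and $nh\to\infty$. It follows that $\phi''(m+z/h)\sim h^2$ uniformly for bounded complex $z$. So Lemma \ref{lem-iter} applies, with $T=\lceil\ell\rceil+1$, to
$$F(z)=\exp\big(\phi(m)+\phi'(m)z/h-\phi(m+z/h)\big),$$
which interpolates a translate and rescaling of $b$.

The sequences $\LL^ta$ and $\LL^tb$ agree at all indices below $m-t$. If we write $(\LL^ta)_{m-t}=(1+\theta_t)(\LL^tb)_{m-t}$, then $\theta_0=\varepsilon$ and, exactly,
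$$\theta_{t+1}=-\theta_t\Big(\frac1{u_{m-t-1}(\LL^tb)}-1\Big).$$
By Lemma \ref{lem-iter}, the factor in parentheses is at least $2^{\ell-t-1}$ for $t\le\ell$. Since $|\varepsilon|\ge(\sqrt d\,h/150)^d$, we obtain, for $t\le\ell$,
\begin{equation}\label{eq-growth}
\log_2|\theta_t|\ge t\ell-\frac{t(t+1)}2-\frac d2\,(\ell-\log_2d+15).
\end{equation}
Whenever the right-hand side is positive, a suitable sign of $\varepsilon$ gives $\theta_t<-1$, and hence $(\LL^ta)_{m-t}<0$.

In case (a), take $t=r$. The right-hand side of \eqref{eq-growth} equals $\ell/2-O(1)$, which tends to infinity. So $a$ has Tur\'an order $2r-1$ and is not $r$-log-concave. This finishes the proof of Theorem \ref{thm-A}.

In case (b), take $t=\lfloor\ell\rfloor$. For large $n$, we have $17-\log_2d\le\ell-d\le0$. Twice the right-hand side of \eqref{eq-growth} is therefore at least
$$\ell(\ell-d)+d\log_2d-15d-\ell-1\ge16\ell-15d-1,$$
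which tends to infinity. Hence $D(n)>\lfloor2\log_2n\rfloor-21$ for all large $n$, and Theorem \ref{thm-B} follows. \qed

\end{document}
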